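# The sharp number of components of the support of a free convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_1,\dots,\mu_k$ be probability measures on $\mathbb R$ whose supports have $n_1\le\dots\le n_k$ components. We prove that the support of $\mu_1\boxplus\dots\boxplus\mu_k$ has at most $n_k\big(1+\sum_{j<k}(n_j-1)\big)$ components, and that this bound is attained. For two measures it equals $n_1n_2$, which settles a problem raised by Belinschi, Bercovici and Ho. We also extend the square-root theorem of Bao, Erdős and Schnelli to a necessary and sufficient criterion, determine the edge behaviour for all Jacobi exponents, and prove the bound $n_1n_2$ for both free multiplicative convolutions.

## 1. Introduction

Write $N(\mu)$ for the number of connected components of $\operatorname{supp}\mu$, and put $n_j=N(\mu_j)$. A measure is *Jacobi* if it is absolutely continuous, its support consists of finitely many intervals $[a,b]$, and on each of them its density is $\asymp(x-a)^{\gamma}(b-x)^{\gamma'}$ with $\gamma,\gamma'>-1$. Here $\asymp$ means that the ratio is bounded above and below by positive constants.

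### Previous results

- Bao, Erdős and Schnelli [BES] treat Jacobi measures with $n_1=n_2=1$ and exponents in $(-1,1)$. They show that $\mu_1\boxplus\mu_2$ lives on one interval $[E_-,E_+]$, with density $\rho(x)\asymp\sqrt{(x-E_-)(E_+-x)}$.
- For the same exponents and general $n_j$, the estimates of Moreillon and Schnelli [MS] give at most $2n_1n_2-n_1-n_2+1$ components of $\{\rho>0\}$. Moreillon [M] shows that only square-root edges and cube-root cusps occur in this class.
- Belinschi, Bercovici and Ho [BBH] prove $N(\mu_1\boxplus\mu_2)\le2n_1n_2-1$ for all compactly supported measures, and treat $n_1=n_2=1$ without compactness. They raise the problem of finding better bounds, noting that $n_1n_2$ is sharp for classical convolution. Extending Ji [J], they also show that $\boxtimes$ on $[0,\infty)$ preserves connectedness. For the unit circle they propose an approach.
- Exponents above $1$ can destroy the square root, as Lee and Schnelli [LS] showed when one measure is semicircular.

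### New results

**Theorem 1.** Let $\mu_1,\dots,\mu_k$ be arbitrary Borel probability measures on $\mathbb R$ with $n_1\le\dots\le n_k<\infty$. Then
$$N(\mu_1\boxplus\dots\boxplus\mu_k)\le n_k\Big(1+\sum_{j<k}(n_j-1)\Big).$$
For every $k$ and all $n_1,\dots,n_k$, equality is attained, both by finitely supported measures and by Jacobi measures with exponents $1/2$.

For $k=2$ the maximum is thus $n_1n_2$. For many summands it grows linearly in $k$, whereas the classical maximum $n_1\cdots n_k$ and the iterates of the earlier bounds grow exponentially. For $k$ two-point measures it is $2k$, against $2^k$ classically.

To state the results on densities, put
$$G_\mu(z)=\int\frac{d\mu(y)}{z-y},\qquad F_\mu=\frac1{G_\mu},\qquad I_\mu(z)=\int\frac{d\mu(y)}{|z-y|^2},\qquad P_\mu=\frac{|G_\mu|^2}{I_\mu}\in[0,1].$$
We allow $I_\mu=\infty$ on the support. A subscript $j$ stands for $\mu_j$.

**Theorem 2.** Let $\mu_1,\mu_2$ be compactly supported, with $n_1,n_2<\infty$ and $\mu_1(\{a\})+\mu_2(\{b\})<1$ for all $a,b$. Let $\rho$ be the continuous density of $\mu_1\boxplus\mu_2$.

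(a) If $I_j=\infty$ on the interior of $\operatorname{supp}\mu_j$ for $j=1,2$, then $\{\rho>0\}$ has at most $n_1n_2$ components.

(b) If $I_j=\infty$ on all of $\operatorname{supp}\mu_j$ for $j=1,2$, then at each boundary point $x_0$ of $\{\rho>0\}$ there is $c>0$ such that one of the following holds:

- $\rho(x)\sim c|x-x_0|^{1/2}$ on one side and $\rho=0$ on the other;
- $\rho(x)\sim c|x-x_0|^{1/3}$ on both sides.

The case $n_1=n_2=1$ contains the theorem of [BES], and needs neither power laws nor absolute continuity. Part (a) covers all Jacobi measures, and part (b) covers those with exponents at most $1$.

Now let $\mu_1,\mu_2$ be any compactly supported probability measures other than point masses. Put $b_j=\max\operatorname{supp}\mu_j$ and $g_*=\min_jG_j(b_j+)\in(0,\infty]$. Define $\beta_j\ge b_j$ by $G_j(\beta_j+)=g_*$, and set
$$\Delta=P_1(\beta_1+)+P_2(\beta_2+)-1,\qquad E=\max\operatorname{supp}(\mu_1\boxplus\mu_2).$$

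**Theorem 3.** (a) Near $E$, the measure $\mu_1\boxplus\mu_2$ has a density with $\rho(E-s)\asymp\sqrt s$ if and only if either $\Delta<0$, or $\Delta=0$ and $\int(\beta_j-y)^{-3}d\mu_j(y)<\infty$ for $j=1,2$.

(b) Suppose that $\mu_j$ is Jacobi with exponent $\gamma_j$ at $b_j$, and let $\gamma=\min\{\gamma_j:\beta_j=b_j\}$. If $\gamma\le1$ then $\Delta<0$. As $s\downarrow0$,
$$\rho(E-s)\asymp\begin{cases}s^{1/2}&\text{if }\Delta<0,\text{ or }\Delta=0\text{ and }\gamma>2,\\ (s/\log(1/s))^{1/2}&\text{if }\Delta=0,\ \gamma=2,\\ s^{1/\gamma}&\text{if }\Delta=0,\ 1<\gamma<2,\\ s^{\gamma}&\text{if }\Delta>0.\end{cases}$$

The left edge is symmetric. Theorems 2(a) and 3(b) therefore extend the two-sided density estimate of [BES] to all exponents. Exponents above $1$ are also the subject of Imbert's unpublished report [I]. I have not been able to compare statements, and Theorem 3(b) may overlap with it.

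**Theorem 4.** For arbitrary probability measures $\mu_1,\mu_2$ on $[0,\infty)$, or on the unit circle, $N(\mu_1\boxtimes\mu_2)\le n_1n_2$. The bound is sharp in both cases. In particular, $\boxtimes$ on the circle preserves connectedness of supports.

### Sources of ideas

Lemma 7 is the imaginary part of a formula for the logarithmic potential; compare [CBG]. Such a formula is used to label gaps of Jacobi matrices on trees in [BBGSS]. The centred resolvents of Section 3 appear in [L, BBH], and Lemma 6(b) is in [BBH]. Colourings without rainbow triangles go back to Gallai [G], and decompositions of inversion sets are studied in [D]. All the combinatorics needed is proved below.

## 2. Subordination and gap labels

Let $\mathbb H$ be the upper half-plane and $\mu=\mu_1\boxplus\dots\boxplus\mu_k$. By the subordination theorem [Bi, BB], iterated if $k>2$, there are analytic maps $\omega_j:\mathbb H\to\mathbb H$ with $\omega_j(iy)/iy\to1$ as $y\to\infty$ and
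$$F_\mu=F_j\circ\omega_j,\qquad\sum_j\omega_j(z)=z+(k-1)F_\mu(z).\tag{1}$$
On $\mathbb H$ we have $P_\mu(z)=\operatorname{Im}z/\operatorname{Im}F_\mu(z)$. Taking imaginary parts in (1) therefore gives
$$\sum_j\big(1-P_j(\omega_j(z))\big)=1-P_\mu(z)<1.\tag{2}$$

If $k=2$ and neither measure is a point mass, the $\omega_j$ extend continuously to $\mathbb H\cup\mathbb R$, with values in $\mathbb H\cup\mathbb R\cup\{\infty\}$ ([Be]; see [BBH, Theorem 4.1]). We use this only in Sections 5 and 6.

**Lemma 5.** Let $D$ be a disc or half-plane, and let $f,\omega:D\to D$ be analytic. Suppose $f\circ\omega$ extends analytically across an open boundary arc $A$ and maps it into $\partial D$. Then $\omega$ extends meromorphically across $A$, is locally injective there, and maps $A$ into the boundary of $D$ in the sphere. Hence $f=(f\circ\omega)\circ\omega^{-1}$ extends across $\omega(A)$.

*Proof.* As $z$ tends to a point of $A$, the values $\omega(z)$ cannot accumulate in $D$, because $f(\omega(z))$ would then do so too. So Schwarz reflection applies to $\omega$. Near a critical point on $A$, the map $\omega$ would send some points of $D$ outside $D$. ∎

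Call $x\in\mathbb R$ *regular* for $\mu$ if $x\notin\operatorname{supp}\mu$ and $G_\mu(x)\ne0$. At such a point Lemma 5 applies with $f=F_j$. The value $\omega_j(x)$ is finite, since $F_j(iy)\to\infty$. Near it $F_j$ is analytic, nonzero, and real on $\mathbb R$. By Stieltjes inversion, $\omega_j(x)$ is regular for $\mu_j$. Thus (1) and (2), including the strict inequality, hold at $x$.

**Lemma 6.** Let $k=2$, $G_1(u_1)=G_2(u_2)=g\neq0$ and $z=u_1+u_2-1/g$.

(a) If $u_1,u_2,z\in\mathbb H$, then $\omega_j(z)=u_j$.

(b) If $u_j$ is regular for $\mu_j$ and $P_1(u_1)+P_2(u_2)>1$, then $z$ is regular for $\mu$ and $\omega_j(z)=u_j$.

*Proof.* (a) Put $h_j(u)=F_j(u)-u$, so that $\operatorname{Im}h_j\ge0$. Both $u_1$ and $\omega_1(z)$ are fixed by $u\mapsto z+h_2(z+h_1(u))$. This self-map of $\mathbb H$ has imaginary part at least $\operatorname{Im}z$, so it is not the identity. By Schwarz's lemma it has at most one fixed point.

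(b) Let $K_j$ be the local inverse of $G_j$, and set
$$Z(g)=K_1(g)+K_2(g)-\frac1g.\quad\text{For real }g,\quad Z'(g)=\frac{1-P_1(K_1(g))-P_2(K_2(g))}{g^2}.\tag{3}$$
At the given point $K_1',K_2',Z'$ are negative. By (a), $G_\mu=Z^{-1}$ and $\omega_j=K_j\circ Z^{-1}$ in $\mathbb H$ near $z$. The claim follows. ∎

Put $\theta_\mu(z)=\frac1\pi\int\arg(z-y)\,d\mu(y)$ for $z\in\mathbb H$, with arguments in $(0,\pi)$.

**Lemma 7.** $\displaystyle\theta_\mu=\sum_j\theta_j\circ\omega_j-\frac{k-1}\pi\arg F_\mu$ on $\mathbb H$.

*Proof.* The function $\pi\theta_\mu$ is the imaginary part of a primitive of $G_\mu$. By (1),
$$\sum_jG_j(\omega_j)\omega_j'-(k-1)\frac{F_\mu'}{F_\mu}=G_\mu\Big(\sum_j\omega_j'-(k-1)F_\mu'\Big)=G_\mu.$$
So the two sides differ by a constant. Both tend to $1/2$ along $z=iy$, $y\to\infty$. ∎

Regard $\mathbb R\cup\{\infty\}$ as an oriented circle. The *gaps* of $\mu$ are the bounded components of $\mathbb R\setminus\operatorname{supp}\mu$, together with one outer gap. The outer gap consists of $\infty$ and the unbounded components, if any. There are $N(\mu)$ gaps whenever either number is finite. With $G_\mu(\infty)=0$, the function $G_\mu$ is strictly decreasing along each gap.

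Define the *label* $\lambda_\mu(x)=\mu((x,\infty))\bmod1$, with $\lambda_\mu(\infty)=0$. It is constant on each gap, and distinct gaps have distinct labels. If $x$ is not an atom, then $\theta_\mu(z)\to\mu((x,\infty))$ as $z\to x$. So Lemma 7 gives, for regular $x$,
$$\lambda_\mu(x)=\sum_j\lambda_j(\omega_j(x))\quad\text{in }\mathbb R/\mathbb Z.\tag{4}$$
This also holds at $x=\infty$ if we set $\omega_j(\infty)=\infty$.

Thus *the gap containing $x$ is determined by the gaps containing $\omega_1(x),\dots,\omega_k(x)$*. In particular $N(\mu)\le n_1\cdots n_k$, which is the bound of Theorem 1 for $k=2$. For $k>2$ we must determine which tuples of gaps can occur together.

## 3. Coloured inversions

Consider a colouring $\kappa$ of the pairs of a finite set by $0,1,\dots,k$. For a subset $T$ and $j\ge1$, the *$j$-blocks* of $T$ are the connected components of the graph on $T$ formed by the pairs with colour outside $\{0,j\}$. Call $\kappa$ *tame* if:

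- **(T1)** no triangle has three different colours;
- **(T2)** every $T$ with $|T|\ge2$ has at least two $j$-blocks for some $j\ge1$.

A subset $B\subset T$ is a *module* of $T$ if each point of $T\setminus B$ is joined to all of $B$ in a single colour. A module of a module is a module.

Under (T1), each $j$-block is a module. Indeed, suppose $v$ lies outside the block and $st$ is an edge in it with colour outside $\{0,j\}$. Then $vs$ and $vt$ have colours in $\{0,j\}$, and these agree by (T1).

Let $S$ consist of $\infty$ and one regular point from each bounded gap of $\mu$, chosen so that the values $w(s)=F_\mu(s)$ are distinct. Then $|S|=N(\mu)$. Put $w(\infty)=\infty$, and regard $\infty$ as larger than every real number. By (1), each $\omega_j$ is injective on $S$. Call a pair in $S$ *$j$-inverted* if $w$ and $\omega_j$ order it oppositely.

**Lemma 8.** Each pair is $j$-inverted for at most one $j$. Colour it by that $j$, or by $0$ if there is none. This colouring $\kappa$ is tame.

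*Proof.* Pairs containing $\infty$ have colour $0$, so it suffices to consider finite points. Define
$$\varphi_{j,s}(y)=\frac{w(s)}{\omega_j(s)-y}-1\in L^2(\mu_j),\qquad c_j(s,t)=\langle\varphi_{j,s},\varphi_{j,t}\rangle,\qquad v_j(s)=\|\varphi_{j,s}\|^2.$$
Direct computation gives
$$v_j(s)=\frac1{P_j(\omega_j(s))}-1,\qquad\frac{w(s)-w(t)}{\omega_j(s)-\omega_j(t)}=1+c_j(s,t).$$
So $st$ is $j$-inverted exactly when $c_j(s,t)<-1$.

For $j\ne l$, (2) gives $P_j(\omega_j(s))+P_l(\omega_l(s))>1$, that is, $v_j(s)v_l(s)<1$. By Cauchy–Schwarz, $|c_j(s,t)c_l(s,t)|<1$. This proves the first assertion.

For (T1), let $w(s)<w(t)<w(u)$. If $su$ is $j$-inverted, then so is $st$ or $tu$. It remains to exclude the case where $su$ has colour $0$ while $st$ and $tu$ have distinct nonzero colours $j,l$. For any pair, the difference quotient of $Y=\omega_j+\omega_l-w$ with respect to $w$ is
$$\frac1{1+c_j}+\frac1{1+c_l}-1=\frac{1-c_jc_l}{(1+c_j)(1+c_l)}.$$
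This is negative exactly when the pair has colour $j$ or $l$. So $Y(s)>Y(t)>Y(u)$, and then $su$ has colour $j$ or $l$, a contradiction.

For (T2), choose $s\in T$ and $j$ maximizing $v_j(s)$. For $l\ne j$ and $t\in T$,
$$c_l(s,t)^2\le v_l(s)v_l(t)\le v_l(s)v_j(s)<1.$$
Hence $\{s\}$ is a $j$-block of $T$. ∎

We next change the base point from $\infty$ to another point $r\in S$. By (T1), exactly one colour occurs an odd number of times on any triangle. For $s,t\ne r$, let $\kappa_r(s,t)$ be this colour for the triangle $rst$. Put $\kappa_r(r,s)=0$.

**Lemma 9.** The colouring $\kappa_r$ is tame.

*Proof.* Both conditions are trivial for sets containing $r$. On a triangle $stu$ not containing $r$, each colour occurs with the same parity for $\kappa_r$ as for $\kappa$, because the edges $rs,rt,ru$ are each counted twice. This gives (T1).

For (T2), let $r\notin T$, $|T|\ge2$ and $T^+=T\cup\{r\}$. We must split $T$ into two nonempty parts between which $\kappa_r$ takes values in some $\{0,j\}$. Blocks and modules below refer to $\kappa$.

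Let $B$ be minimal among the modules of $T^+$ that contain $r$ and at least one other point. Choose $j$ so that $B$ has at least two $j$-blocks. By minimality, the block of $r$ is $\{r\}$. Thus $\kappa(r,s)\in\{0,j\}$ for all $s\in B\setminus\{r\}$.

Suppose $B\ne T^+$. For $s\in B\setminus\{r\}$ and $u\in T^+\setminus B$ we have $\kappa(u,r)=\kappa(u,s)$. Hence $\kappa_r(s,u)=\kappa(r,s)\in\{0,j\}$, which gives the splitting.

Suppose $B=T^+$. If $s,t\in T$ lie in different $j$-blocks, all sides of $rst$ have colours in $\{0,j\}$, so $\kappa_r(s,t)\in\{0,j\}$. This gives the splitting unless $T$ is a single block. In that case $T$ is a module, so $\kappa_r=\kappa$ on $T$, and (T2) for $\kappa$ applies. ∎

List $S$ as $s_1,\dots,s_N$ in decreasing order of $G_\mu=1/w$, and take $r=s_1$. Number the gaps of $\mu_j$ cyclically by $0,\dots,n_j-1$, starting with the gap containing $\omega_j(r)$. Let $a^m_j$ be the number of the gap containing $\omega_j(s_m)$. By (4), the vectors
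$$a^1,\dots,a^N\in\prod_j\{0,\dots,n_j-1\}$$
are distinct. We claim that for $m<n$,
$$a^m_j>a^n_j\iff\kappa_r(s_m,s_n)=j.\tag{5}$$

For $m=1$ both sides are false, so let $m>1$. The function $G_j$ decreases along each gap, and $G_j\circ\omega_j=G_\mu$. Going around the circle from $\omega_j(r)$, we therefore meet the points $\omega_j(s_m)$ in lexicographic order of $(a^m_j,m)$. So $a^m_j>a^n_j$ exactly when the image of $(r,s_m,s_n)$ under $\omega_j$ is negatively oriented.

The image of this triple under $w$ is positively oriented, since $w\mapsto-1/w$ preserves orientation. The two orientations differ exactly when an odd number of the three pairs are $j$-inverted. This proves (5).

## 4. Proof of Theorem 1

For a vector $d$ of $k$ nonnegative integers with sum $|d|$ and largest entry $M$, put
$$\Phi(d)=M(|d|-M),\qquad f(d)=1+|d|+\Phi(d)=(1+M)(1+|d|-M).$$
The function $f$ is nondecreasing in each entry. Let $\mathbf e_j$ be the $j$th unit vector.

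**Lemma 10.** Suppose $d=e\,\mathbf e_j+\sum_id^i$, where $e$ and all entries of the $d^i$ are nonnegative integers. If exactly $R$ of the $d^i$ are not multiples of $\mathbf e_j$, then $eR+\sum_i\Phi(d^i)\le\Phi(d)$.

*Proof.* Choose $l$ with $d_l=M$. Put $c_i=|d^i|-d^i_l$, and let $M_i$ be the largest entry of $d^i$. Multiples of $\mathbf e_j$ have $\Phi=0$, so we must sum $\Phi(d^i)+e$ over the other $R$ vectors.

If $d^i_l<M_i$, then $\Phi(d^i)+e\le M(c_i-1)+M=Mc_i$. If $d^i_l=M_i$, then $\Phi(d^i)=d^i_lc_i$, and we distinguish two cases.

- If $l=j$, then $c_i\ge1$ and $d^i_j+e\le M$, so again $\Phi(d^i)+e\le Mc_i$. The total is at most $M\sum_ic_i=\Phi(d)$.
- If $l\ne j$, there are at most $M$ such indices $i$, since each has $d^i_l\ge1$. The total is at most $M\sum_ic_i+Me=\Phi(d)$. ∎

**Proposition 11.** Let $a^1,\dots,a^N\in\mathbb Z^k$. Suppose that for each $m<n$ at most one $j$ satisfies $a^m_j>a^n_j$, and that colouring $\{m,n\}$ by this $j$ (or by $0$) is tame. Let $p$ and $q$ be the coordinatewise minimum and maximum of the sequence. Then
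$$|\{a^1,\dots,a^N,p,q\}|\le f(q-p).$$

*Proof.* We use induction on $N$, the case $N=1$ being trivial. Put $d=q-p$. Choose $j$ so that the index set has $h\ge2$ $j$-blocks. For a vector $x$, write $x'$ for $x$ with its $j$th coordinate deleted. Inequalities between vectors are coordinatewise.

*Step 1: the blocks.* If $m<n<o$ and $\{m,o\}$ has colour $l\ne0$, then so does $\{m,n\}$ or $\{n,o\}$. Hence the blocks are intervals $B_1<\dots<B_h$. Let $p^i$ and $q^i$ be the minimum and maximum of the vectors in block $i$. Call them its *corners*, and call $[p^i_j,q^i_j]$ its *range*.

Since blocks are modules, all pairs between two given blocks have the same colour, either $0$ or $j$. So for $i<\tilde\imath$,
$$(q^i)'\le(p^{\tilde\imath})',\qquad\text{and either}\quad q^i_j\le p^{\tilde\imath}_j\quad\text{or}\quad q^{\tilde\imath}_j<p^i_j.\tag{6}$$
Add trivial blocks $p^0=q^0=p$ and $p^{h+1}=q^{h+1}=q$. Then (6) still holds.

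Put $d^i=q^i-p^i$. By (6), the vector $d-\sum_id^i$ is nonnegative. Let $e$ be its $j$th entry and $e'$ the sum of its other entries. Thus $e$ is the number of unit intervals $[c,c+1]\subset[p_j,q_j]$, $c\in\mathbb Z$, contained in no range. Let $R_1$ count the blocks with $(d^i)'\ne0$. Let $R_0$ count those with $(d^i)'=0$ and $d^i\ne0$.

*Step 2: the set $W$ of all corners satisfies*
$$|W|\le(1+e)(1+R_1+e')+R_0.\tag{7}$$
The chain $(p^0)'\le(q^0)'\le(p^1)'\le\dots\le(q^{h+1})'$ has at most $R_1+e'$ strict steps. So $x\mapsto x'$ takes at most $1+R_1+e'$ values on $W$.

To bound the fibres, let $x\in W$ and let block $i$ have $p^i_j<q^i_j$. By (6), $x_j$ does not lie strictly inside the range of block $i$, and
$$x_j=p^i_j\ \Rightarrow\ x\le p^i,\qquad x_j=q^i_j\ \Rightarrow\ x\ge q^i.\tag{8}$$

Let $x,y$ be consecutive points of one fibre, so $x'=y'$ and $x_j<y_j$. Suppose $[x_j,y_j]$ contains none of the $e$ uncovered unit intervals. Then it is tiled from left to right by nondegenerate ranges of blocks $i_1,\dots,i_t$, and (8) gives
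$$x\le p^{i_1}\le q^{i_1}\le p^{i_2}\le\dots\le q^{i_t}\le y.$$
Since $x'=y'$, block $i_1$ is counted by $R_0$ and its corners lie in this fibre.

The intervals $[x_j,y_j]$ coming from one fibre have disjoint interiors. So the size of a fibre is at most $1+e$ plus the number of blocks counted by $R_0$ that lie in it. Summing over fibres gives (7).

*Step 3: induction.* A block with $d^i\ne0$ contains at most $f(d^i)-2=|d^i|+\Phi(d^i)-1$ vectors other than its corners. A block with $d^i=0$ contains none. By (7), the set in the proposition has size at most
$$|W|+\sum_i\big(|d^i|+\Phi(d^i)\big)-R_0-R_1\le1+|d|+e(R_1+e')+\sum_i\Phi(d^i).$$
Now $d$ is the sum of $e\,\mathbf e_j$, the $d^i$, and $e'$ unit vectors other than $\mathbf e_j$. Lemma 10, with $R=R_1+e'$, bounds the right side by $f(d)$. ∎

**The upper bound.** By Lemma 9 and (5), Proposition 11 applies to the $N(\mu)$ distinct vectors of Section 3. Therefore
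$$N(\mu)\le f(n_1-1,\dots,n_k-1)=n_k\Big(1+\sum_{j<k}(n_j-1)\Big).$$

**Sharpness.** Let $\mu_k$ be any probability measure supported on exactly $n_k$ points. Put $L=\sum_{j<k}(n_j-1)$, and partition $\{1,\dots,L\}$ into sets $A_j$ of sizes $n_j-1$. For $j<k$, let
$$\mu_j=(1-|A_j|\varepsilon)\delta_0+\varepsilon\sum_{a\in A_j}\delta_a.$$
Fix $h\in\{0,\dots,L\}$, put $w=h+\frac12$, and fix a gap of $\mu_k$. That gap contains a point $u_k$ with $G_k(u_k)=1/w$. The number $P_k(u_k)$ is positive and independent of $\varepsilon$.

For $j<k$, we have $G_j(u)\to1/u$ uniformly in a complex neighbourhood of $w$ as $\varepsilon\to0$. So there are real $u_j\to w$ with $G_j(u_j)=1/w$ and $P_j(u_j)\to1$. Hence $\sum_{j\le k}(1-P_j(u_j))<1$ for small $\varepsilon$.

Add the measures one at a time, using Lemma 6(b), (2) and (4). This produces a regular point of $\mu$ with label
$$\sum_j\lambda_j(u_j)=(L-h)\varepsilon+\lambda_k(u_k).$$
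For small $\varepsilon$ these $(L+1)n_k$ labels are distinct, so equality holds.

Finally, realize the $\mu_j$ by free bounded operators, and replace each atom by a narrow semicircle. This is a small norm perturbation of each operator. The spectrum of the sum moves little in Hausdorff distance, so its number of components cannot drop. This gives Jacobi extremizers. ∎

## 5. Proof of Theorem 2

For any probability measure $\nu$ and real $x$,
$$\omega\to x,\ \ I_\nu(\omega)\to\infty\quad\Longrightarrow\quad\limsup P_\nu(\omega)\le\nu(\{x\}).\tag{9}$$
Indeed, Cauchy–Schwarz gives $|G_\nu(\omega)|\le2/\delta+\nu([x-\delta,x+\delta])^{1/2}I_\nu(\omega)^{1/2}$ when $|\omega-x|<\delta/2$.

**The functions $I_j(\omega_j(z))$ are bounded on $\mathbb H$.** Neither measure is a point mass. So the Nevanlinna representation of $F_2$ gives a nonzero measure $\sigma$ with
$$v(\omega):=\frac1{P_2(\omega)}-1=\int\frac{d\sigma(y)}{|\omega-y|^2}\ge\frac c{1+|\omega|^2}.$$
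Inequality (2) can be rewritten as $I_1(\omega_1)<I_2(\omega_2)/v(\omega_2)$. Since $I_2(\omega)=O(|\omega|^{-2})$ at infinity, we get $I_1(\omega_1)\le C(1+I_2(\omega_2))$. The same holds with the indices exchanged.

If either function were unbounded, both would tend to infinity along a sequence with $\omega_j\to x_j\in\operatorname{supp}\mu_j$. Then (2) and (9) would give $\mu_1(\{x_1\})+\mu_2(\{x_2\})\ge1$, contrary to hypothesis.

In particular $G_\mu$ is bounded. It also has a limit at each real $x$. If both $\omega_j(x)$ are finite, this follows from (1). If, say, $\omega_2(x)=\infty$, then $G_\mu\to0$, and $\omega_1=z+h_2(\omega_2)$ has a finite real limit. So $\mu$ has the continuous density $\rho=-\operatorname{Im}G_\mu/\pi$.

**Part (a).** Let $\rho(x)=0$. Then $\omega_j(x)\notin\mathbb H$. If $\omega_j(x)$ is finite, Fatou's lemma gives $I_j(\omega_j(x))<\infty$. So $\omega_j(x)$ is neither an atom nor an interior point of the support, and $\lambda_j(\omega_j(x))$ is one of the $n_j$ gap labels.

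Letting $z\to x$ in Lemma 7 gives (4) at $x$. If both $\omega_j(x)$ are finite, this is because $F_\mu(x)$ is real and nonzero. If $\omega_2(x)=\infty$, it is because $\theta_2(\omega)-\frac1\pi\arg F_2(\omega)\to0$ as $\omega\to\infty$ in $\mathbb H$. That limit holds since $(\omega-y)/F_2(\omega)\to1$ uniformly for $y\in\operatorname{supp}\mu_2$.

So $\lambda_\mu$ takes at most $n_1n_2$ values on the zeros of $\rho$. The right endpoints of distinct components of $\{\rho>0\}$ are zeros with distinct labels. This proves (a).

**Part (b).** Now $\omega_j(x_0)\in(\mathbb R\cup\{\infty\})\setminus\operatorname{supp}\mu_j$, where $G_j$ is locally conformal. Define $K_j$ and $Z$ by (3) near $g_0=G_\mu(x_0)$. Then $Z$ is meromorphic, and $Z(G_\mu(z))=z$ for $z\in\mathbb H$ near $x_0$. Hence $Z(g_0)=x_0$, and
$$Z(g)-x_0=\pm\chi(g)^m$$
for some $m\ge1$ and some conformal $\chi$ that vanishes at $g_0$ and is real and increasing on $\mathbb R$.

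The lower half of a small $\chi$-disc consists of $m$ sectors of angle $\pi/m$. They are mapped by $Z$ alternately onto the upper and lower halves of a disc around $x_0$. By Lemma 6(a), $G_\mu$ inverts $Z$ on every sector mapped onto the upper half. So there is exactly one such sector. Thus $m\le3$, and for $m=3$ it is the middle sector.

If $m=1$, then $\rho$ vanishes near $x_0$, which is excluded. If $m=2$, the sector has one real side and one vertical side, giving a square-root edge. If $m=3$, its sides have arguments $-\pi/3$ and $-2\pi/3$, giving a symmetric cube-root cusp. ∎

## 6. Proof of Theorem 3

On $(b_j,\infty)$, strict Cauchy–Schwarz gives
$$P_j'(u)=\frac{2G_j(u)}{I_j(u)^2}\Big(G_j(u)\int\frac{d\mu_j(y)}{(u-y)^3}-I_j(u)^2\Big)>0.$$
Also $P_j(u)\to1$ as $u\to\infty$. So $P_j^*:=P_j(\beta_j+)$ exists and lies in $[0,1)$.

Let $K_j:(0,g_*)\to(\beta_j,\infty)$ invert $G_j$. The numerator of $Z'$ in (3) has positive derivative and runs from $-1$ to $-\Delta$. Let $g_0$ be its zero if $\Delta<0$, and let $g_0=g_*$ otherwise. By Lemma 6(b), every $x>E_0:=Z(g_0-)$ is regular, with $G_\mu=Z^{-1}$ and $\omega_j=K_j\circ G_\mu$ there.

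### The case $\Delta<0$

Here $\omega_j(E_0)=K_j(g_0)>b_j$ and $Z'(g_0)=0\ne Z''(g_0)$. The local argument for Theorem 2(b) applies with $m=2$. So $E=E_0$ is a square-root edge.

### Expansion when $\Delta\ge0$

Now $\omega_j(E_0)=\beta_j$, and $\beta_j\in\operatorname{supp}\mu_j$ for at least one $j$. So $E_0$ is not regular. Since $G_\mu(E_0+)=g_*\ne0$, it follows that $E=E_0$.

If $g_*=\infty$, there is no square-root edge and the integrals in (a) diverge, as claimed. For Jacobi measures this case does not arise, since (9) would give $\Delta=-1$.

Assume from now on that $g_*<\infty$. Since $P_j^*<1$ and $\Delta\ge0$, both $P_j^*$ are positive. Hence
$$J_j:=I_j(\beta_j)=g_*^2/P_j^*<\infty.$$
In the Jacobi case this forces $\gamma>1$.

Let $z\to E$ in $\mathbb H$, and put $\zeta_j=\omega_j(z)-\beta_j$ and $U=g_*-G_\mu(z)$. These lie in $\mathbb H$ and tend to $0$. By (1) they extend continuously to $\mathbb R$ near $E$, where $\pi\rho=\operatorname{Im}U$. By (2) and Fatou's lemma,
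$$\liminf\frac1{I_1(\omega_1)}\ge\frac1{g_*^2}-\frac1{J_2}>0,$$
and symmetrically. So $I_j(\omega_j)\asymp1$ near $E$.

Let $\nu_j$ be the image of $\mu_j$ under $y\mapsto\beta_j-y$, and put $T_j(\zeta)=\int\frac{d\nu_j(y)}{y^2(\zeta+y)}$. Then
$$U=\zeta_j\int\frac{d\nu_j(y)}{y(\zeta_j+y)}=J_j\zeta_j-\zeta_j^2T_j(\zeta_j).$$
The functions $1/(\zeta_j+y)$ are bounded in $L^2(\nu_j)$ and converge pointwise to $1/y$, hence weakly. Together with (1), this gives
$$\zeta_j=(1+o(1))\frac U{J_j},\qquad z-E=\frac{\Delta U}{g_*^2}+\sum_j\frac{\zeta_j^2T_j(\zeta_j)}{J_j}-\frac{U^2}{g_*^2G_\mu(z)}.\tag{10}$$

### The case $\Delta>0$

Since $\zeta_j^2T_j(\zeta_j)=J_j\zeta_j-U=o(U)$, (10) gives $z-E=(\Delta/g_*^2+o(1))U$. So $G_\mu$ has a finite right derivative at $E$. This means $I_\mu(E)<\infty$, which excludes a square-root edge.

In the Jacobi case, take $z=E-s+i\eta$ with $\eta\downarrow0$. Then $\zeta_j=-u_j+iv_j$ with $u_j\asymp s$ and $0<v_j\le u_j$. If $\beta_j>b_j$, then $I_j(\omega_j)\to J_j$ as $s\to0$.

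If $\beta_j=b_j$, split the integral for $I_j(\omega_j)$ at $|y-u_j|=u_j/2$. On the outer part $|y-u_j|\ge y/3$, so dominated convergence applies. We obtain
$$I_j(\omega_j)=J_j+o(1)+Q_j,\qquad Q_j\asymp s^{\gamma_j}/v_j.$$

Since $I_j(\omega_j)\asymp1$ and $\operatorname{Im}U=v_jI_j(\omega_j)$, it follows that $\rho(E-s)\ge cs^\gamma$. In particular $\omega_j(E-s)\in\mathbb H$ for both $j$, and (2) gives $P_1(\omega_1)+P_2(\omega_2)=1$ at $E-s$.

If $\rho(E-s)/s^\gamma\to\infty$ along a sequence $s\to0$, then $I_j(\omega_j)\to J_j$ for both $j$. This gives $\Delta=0$, a contradiction. So $\rho(E-s)\asymp s^\gamma$.

### The case $\Delta=0$

Put $T=T_1+T_2$. The integral condition in (a) says that $T(0+)<\infty$. We use two observations.

First, in any sector $0\le\arg\zeta\le\pi-\phi$ with $\phi>0$, we have $|T_j(\zeta)|\asymp T_j(|\zeta|)$ and $\arg T_j(\zeta)\in[-\arg\zeta,0]$. Also $T_j(cr)\asymp T_j(r)$ for fixed $c>0$.

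Second, $U>0$ to the right of $E$. So if $\arg U$ omits a value $\alpha\in(0,\pi)$ on an upper half-disc around $E$, then $\arg U<\alpha$ there, by connectedness.

*Suppose $T(0+)<\infty$.* As long as $\arg U\le3\pi/4$, (10) gives
$$z-E=(c+o(1))U^2,\qquad c=\sum_j\frac{T_j(0)}{J_j^3}-\frac1{g_*^3}.$$
Strict Cauchy–Schwarz gives $T_j(0)g_*>J_j^2$, so $c>\Delta/g_*^3=0$. Since $\operatorname{Im}z>0$, the value $\arg U=3\pi/4$ is omitted near $E$. The expansion therefore holds throughout a half-disc, and $\pi\rho(E-s)\sim\sqrt{s/c}$.

*Suppose $T(0+)=\infty$.* For $z=E+s$, (10) gives $s\asymp U^2T(U)$, so $U=o(\sqrt s)$. A square-root edge would give $U\asymp\sqrt s$. This completes the proof of (a).

It remains to treat Jacobi measures with $1<\gamma\le2$. Let $j$ satisfy $T_j(0+)=\infty$, so that $d\tau=y^{-2}d\nu_j\asymp y^{\gamma_j-2}dy$ near $0$. For $\zeta=re^{i(\pi-\phi)}$ with $r$ small and $0<\phi\le\frac12$,
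$$\operatorname{Im}\big(\zeta^2T_j(\zeta)\big)=r\sin\phi\int\frac{r^2-2yr\cos\phi}{|\zeta+y|^2}\,d\tau(y).$$
For $y\ge3r/4$ the numerator is at most $-yr/3$. With constants independent of $\phi$ and $r$:

- the range $y<3r/4$ contributes at most $Cr^{\gamma_j-1}$ to the integral;
- the range $r\le y\le(1+\phi)r$ contributes at most $-cr^{\gamma_j-1}/\phi$;
- the range $y\ge2r$ contributes at most $-cr\int_{2r}^\infty d\tau/y$.

Moreover $rT_j(r)\le Cr^{\gamma_j-1}+r\int_{2r}^\infty d\tau/y$. So there is $\phi_0>0$ such that
$$\operatorname{Im}\big(\zeta^2T_j(\zeta)\big)\le-c\,\phi\,r^2T_j(r)\qquad\text{for }0<\phi\le2\phi_0.$$

If $\arg U=\pi-\phi_0$, all other terms in (10) are $O(|U|^2)$, and we would get $\operatorname{Im}z<0$. Hence $\arg U<\pi-\phi_0$ near $E$. In this sector (10) becomes
$$z-E=(1+o(1))\,U^2\sum_jT_j(\zeta_j)/J_j^3.$$
The sum has modulus $\asymp T(|U|)$ and argument in $[-\arg U-o(1),0]$.

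Letting $z\to E-s$, we obtain $s\asymp|U|^2T(|U|)$ and $\pi/2-o(1)\le\arg U\le\pi-\phi_0$. So $\rho(E-s)\asymp|U|$. Finally, $T(r)\asymp r^{\gamma-2}$ if $\gamma<2$, and $T(r)\asymp\log(1/r)$ if $\gamma=2$. This gives the two remaining lines of (b). ∎

## 7. Proof of Theorem 4

Let $\mu=\mu_1\boxtimes\mu_2$, and put $\psi_\mu(z)=\int\frac{zy}{1-zy}d\mu(y)$ and $\eta_\mu=\psi_\mu/(1+\psi_\mu)$. Multiplicative subordination [Bi, BB] gives analytic functions $\omega_j$ with
$$\eta_\mu=\eta_j\circ\omega_j,\qquad\omega_1\omega_2=z\eta_\mu.$$

On the half-line we may assume $\mu_j\ne\delta_0$. Then $\eta_j$ and $\omega_j$ are analytic off $[0,\infty)$ and preserve both $\mathbb H$ and $(-\infty,0)$.

On the circle they are self-maps of the unit disc fixing $0$. Measures with zero first moment are covered by approximating with $(1-\varepsilon)\mu_j+\varepsilon\delta_1$ and using Montel's theorem. We may assume that $\mu$ does not have full support, so that $\eta_\mu\not\equiv0$.

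Put $\alpha_\mu(z)=\int\arg(1-zy)\,d\mu(y)$, with the principal branch. Then
$$\alpha_\mu=\alpha_1\circ\omega_1+\alpha_2\circ\omega_2-\arg(1-\eta_\mu).\tag{11}$$
Indeed, both sides are imaginary parts of primitives of
$$-\psi_\mu\Big(\frac{\omega_1'}{\omega_1}+\frac{\omega_2'}{\omega_2}\Big)+\frac{\eta_\mu'}{1-\eta_\mu}=-\frac{\psi_\mu}z.$$
Both sides vanish on the negative axis in the half-line case, and at $0$ in the circle case.

**Half-line.** In a bounded gap of $\mu$, choose a point $1/x$ with $\eta_\mu(x)$ finite. Near $x$, the function $\eta_\mu$ is real on $\mathbb R$ and different from $1$. Apply Lemma 5, and move $x$ slightly so that $\omega_j(x)\ne0,\infty$. Then $\psi_j$ is analytic and real near $\omega_j(x)$, so $1/\omega_j(x)\notin\operatorname{supp}\mu_j$.

Modulo $1$, the boundary value of $-\alpha_\mu/\pi$ at $x$ is $\lambda_\mu(1/x)$, and likewise for $\mu_j$. So (11) gives
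$$\lambda_\mu(1/x)=\lambda_1(1/\omega_1(x))+\lambda_2(1/\omega_2(x)).$$
The outer label is $0=0+0$. Hence $\mu$ has at most $n_1n_2$ gaps.

**Circle.** Here the gaps are the arcs complementary to the support. For $|x|=1$ with $\bar x\notin\operatorname{supp}\mu$, put
$$\ell_\mu(x)=-\bar x\,e^{2i\alpha_\mu(x)}.$$
As $x=e^{i\phi}$ moves, $2\arg(1-xy)-\phi$ is constant except for a jump of $-2\pi$ when $xy$ passes $1$. So $\ell_\mu$ is constant on each gap. Its values on two different gaps have ratio $e^{-2\pi im}\ne1$, where $m\in(0,1)$ is the mass between them.

On an arc around $x$ we have $|\eta_\mu|=1$ and $\eta_\mu\ne1$. By Lemma 5 and Herglotz inversion, $|\omega_j(x)|=1$ and $\overline{\omega_j(x)}\notin\operatorname{supp}\mu_j$. Since $e^{2i\arg(1-\eta)}=-\eta$ for unimodular $\eta\ne1$, (11) gives
$$\ell_\mu(x)=\ell_1(\omega_1(x))\,\ell_2(\omega_2(x)).$$
So $\mu$ has at most $n_1n_2$ gaps, and hence at most $n_1n_2$ components.

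**Sharpness.** Let $a,b$ be free bounded self-adjoint operators attaining equality in Theorem 1. The self-adjoint operators
$$\varepsilon^{-1}\log\big(e^{\varepsilon a/2}e^{\varepsilon b}e^{\varepsilon a/2}\big)\qquad\text{and}\qquad(i\varepsilon)^{-1}\log\big(e^{i\varepsilon a}e^{i\varepsilon b}\big)$$
tend to $a+b$ in norm as $\varepsilon\to0$. For small $\varepsilon$, their spectra therefore have at least $n_1n_2$ components. ∎
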